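\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\lmu}{\underline{\mu}}
\newcommand{\umu}{\overline{\mu}}
\newcommand{\urho}{\overline{\rho}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Critical solvability with density-dependent viscosity]
{Global solvability at critical regularity for 3D Navier--Stokes flows
with density-dependent viscosity and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

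\begin{abstract}
We study the three-dimensional inhomogeneous Navier--Stokes equations with
density-dependent viscosity, in a bounded domain or in the whole space. A unique
global strong solution is obtained when the initial velocity is small in a
scaling-invariant norm weaker than the Fujita--Kato norm $\dot H^{1/2}$ and than
$\dot B^{1/2}_{2,\infty}$. The density lies in $L^{3/2}\cap L^\infty$ and may
vanish. The viscosity may vary by an arbitrary factor and need only be Dini
continuous. The threshold for the critical norm can be taken independent of the
regularity of the viscosity, which then enters only through a smallness
condition on the kinetic energy.

AMS: 35Q35, 76D03, 76D05
\end{abstract}
\maketitle

\section{Introduction}

An incompressible fluid whose viscosity is determined by its density obeys
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\qquad \dv u=0,\\
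&(\rho u)_t+\dv(\rho u\otimes u)-\dv\big(2\mu(\rho)d(u)\big)+\nabla P=0,\\
&u|_{\partial\Omega}=0,\qquad (\rho,\sqrt\rho\,u)|_{t=0}=(\rho_0,\sqrt{\rho_0}\,u_0).
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $P$ the pressure, and $d(u)$ the
symmetric part of $\nabla u$. The region $\Omega$ is a bounded smooth domain of
$\R^3$ or $\R^3$ itself. We assume that $0\le\rho_0\le\urho$ and that $\mu$ is
continuous, with $0<\lmu\le\mu\le\umu$ on $[0,\urho]$. The equations are
invariant under $(\rho,u)\mapsto(\rho,ku)(kx,k^2t)$, so the critical Sobolev
space for $u_0$ is $\dot H^{1/2}$.

For constant viscosity, the critical theory with vacuum is well developed.
Craig--Huang--Wang \cite{CHW} treated regular data that are small in
$\dot H^{1/2}$. Hao--Shao--Wei--Zhang \cite{HSWZ} allowed merely bounded
densities, and Hao--Shao--Wei--Zhang--Zhang \cite{HSWZZ} reached
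$\dot B^{1/2}_{2,\infty}$.

For variable viscosity, Lions \cite{Lions} constructed weak solutions.
Two-dimensional regularity results include those of Desjardins \cite{Des} and
Liao--Zimmermann \cite{LZ}. In three dimensions the basic local result is due to
Cho--Kim \cite{CK}; we quote it in the form given in \cite{HW}.

\begin{theorem}[\cite{CK}]\label{thm:CK}
Let $\Omega$ be bounded, $\mu\in C^1$ and $3<q<\infty$. Let
$0\le\rho_0\in W^{1,q}$ and $u_0\in H^1_{0,\sigma}\cap H^2$ satisfy
$-\dv(2\mu(\rho_0)d(u_0))+\nabla P_0=\sqrt{\rho_0}\,g$ for some $P_0\in H^1$,
$g\in L^2$. Then \eqref{ns} has a unique solution on a maximal interval
$[0,T^*)$ such that, for $T<T^*$ and $1\le p<q$,
\begin{gather*}
\rho\in C([0,T];W^{1,q}),\qquad \nabla u,P\in C([0,T];H^1)\cap L^2(0,T;W^{1,p}),\\
\sqrt\rho\,u_t\in L^\infty(0,T;L^2),\qquad u_t\in L^2(0,T;H^1_0).
\end{gather*}
If $T^*<\infty$, then $\sup_{t<T^*}(\|\nabla\rho\|_{L^q}+\|\nabla u\|_{L^2})=\infty$.
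\end{theorem}

Huang--Wang \cite{HW} and J.~Zhang \cite{Zhang} showed that $T^*=\infty$ when
$\|\nabla u_0\|_{L^2}$ is small. The threshold in \cite{HW} is exponentially
small in a power of $M=\|\nabla\mu(\rho_0)\|_{L^q}$. He--Li--L\"u \cite{HLL}
treated $\Omega=\R^3$ and $\rho_0\in L^{3/2}\cap H^1$, with $u_0$ small in
$\dot H^\beta$ for some $\beta>1/2$, again in terms of $M$. The critical results
that we know exclude vacuum. Abidi--Zhang \cite{AZ} need nearly constant
viscosity. Niu--Wang \cite{NW1,NW2} need a regular density bounded from below
and $u_0$ small in $\dot B^{-1+3/p}_{p,1}$, $1<p\le9/2$, in terms of $M$ and of
further norms of the data.

The proofs in \cite{HW,HLL,NW1,NW2} propagate $\|\nabla\mu(\rho)\|_{L^q}$ by means
of $\nabla u\in L^1_tL^\infty_x$. For $\dot H^{1/2}$ data this integrability
fails even for the heat equation. We shall reach the endpoint $\beta=1/2$, and
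go beyond it, without using any derivative of the viscosity.

Our assumptions on the data are
\begin{equation}\label{data}
\|\rho_0\|_{L^{3/2}}\le m,\quad E_0:=\|\sqrt{\rho_0}\,u_0\|_{L^2}<\infty,\quad
|\mu(\rho_0(x))-\mu(\rho_0(y))|\le\omega(|x-y|).
\end{equation}
Here $\omega$ is a \emph{Dini modulus}: it is nonnegative, nondecreasing and
concave, and
\[
\D(\ell):=\int_0^\ell\frac{\omega(s)}s\,ds<\infty .
\]
The velocity is measured by
\begin{equation}\label{norm}
[u_0]_\ell=\sup_{0<s\le\ell}\ s^{-1/2}\inf_{v\in C^\infty_{0,\sigma}}
\Big(\|\sqrt{\rho_0}\,(u_0-v)\|_{L^2}+s\|\nabla v\|_{L^2}\Big),
\end{equation}
where $C^\infty_{0,\sigma}$ consists of the solenoidal fields in
$C_0^\infty(\Omega)$. This quantity is invariant under the scaling, if $\ell$ is
scaled as a length.

Let $D^1_0$ and $V$ be the completions of $C_0^\infty$ and $C^\infty_{0,\sigma}$
in the norm $\|\nabla\cdot\|_{L^2}$, and let $\dot u=u_t+u\cdot\nabla u$. For a
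time interval $I$ of length $r^2$ we use the scaling-invariant quantities
\begin{align*}
|u|_I&=r^{\frac12}\|\nabla u\|_{L^\infty(I;L^2)}+r^{\frac32}\|\nabla u\|_{L^\infty(I;L^6)}
+r\|\nabla u\|_{L^2(I;L^\infty)}+r^{\frac32}\|u_t\|_{L^2(I;L^6)},\\
\N_I&=|u|_I+r\|P\|_{L^2(I;L^\infty/\R)}+r^{\frac32}\|\sqrt\rho\,\dot u\|_{L^\infty(I;L^2)}
+r^{\frac32}\|\dot u\|_{L^2(I;D^1_0)}.
\end{align*}
A distributional solution of \eqref{ns} is a \emph{strong solution} on $[0,T]$ if
\begin{itemize}
\item $u\in L^2(0,T;V)$ and $\N_{[\tau,T]}<\infty$ for all $\tau\in(0,T)$;
\item $0\le\rho\le\urho$, $\rho\in C([0,T];L^{3/2})$, $\rho(0)=\rho_0$, and
$\sqrt\rho\,u\to\sqrt{\rho_0}\,u_0$ in $L^2$ as $t\to0$;
\item the functions $\mu(\rho(t))$, $0\le t\le T$, have some common Dini modulus.
\end{itemize}
This definition contains no smallness. Pressures that differ by a function of
time are identified.

\begin{theorem}\label{thm:main}
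There are positive constants $c_*,C_*,C,\lambda$, depending only on $\Omega$,
$\urho$, $m$, $\lmu$, $\umu$, with the following property. Assume \eqref{data},
take any $\ell\in(0,1]$, and put $\Gamma=e^{C_*\D(\ell)}$.

{\rm(i)} If $\Gamma^2[u_0]_\ell\le c_*$, then \eqref{ns} has a unique strong
solution on $[0,\ell^2]$, and
\begin{equation}\label{short}
\N_{[t/2,t]}\le C\Gamma[u_0]_\ell\qquad(0<t\le\ell^2).
\end{equation}

{\rm(ii)} If also $\Gamma^2\ell^{-3/2}E_0\le c_*$, then it extends to a unique
global strong solution, and
\begin{equation}\label{long}
\int_{\ell^2}^\infty\|\nabla u\|_{L^\infty}dt\le C\Gamma\ell^{-\frac32}E_0,\qquad
\|\nabla u(t)\|_{L^2}\le C\Gamma\ell^{-1}E_0e^{-\lambda t}\quad(t\ge\ell^2).
\end{equation}
In particular, after decreasing $c_*$, the single condition
\begin{equation}\label{single}
[u_0]_1\le c_*\exp\Big(-2C_*\int_0^1\frac{\omega(s)}s\,ds\Big)
\end{equation}
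implies global existence and uniqueness.
\end{theorem}

\begin{remark}\label{rem:spaces}
Take for $v$ in \eqref{norm} the truncation of $u_0$ at frequency $1/s$, which
belongs to $V$. For solenoidal $u_0$ on $\R^3$ this gives
\[
[u_0]_1\le C\|u_0\|_{\dot B^{1/2}_{2,\infty}},\qquad
[u_0]_1\le C\|u_0\|_{\dot H^\beta}\quad(\tfrac12\le\beta\le1).
\]
So \eqref{single} covers the data of \cite{HLL}, the endpoint $\beta=1/2$, and
small singularities of type $|x|^{-1}$. In a bounded domain, spectral truncation
gives $[u_0]_1\le C\|A^{1/4}u_0\|_{L^2}$, with $A$ the Stokes operator. If $u_0$
lies in $\dot H^{1/2}$ or $D(A^{1/4})$, then $[u_0]_\ell\to0$ as $\ell\to0$, so
(i) also solves the local problem for large data. The choices $v=0$ and $v=u_0$
give $[u_0]_1^2\le E_0\|\nabla u_0\|_{L^2}$ for $u_0\in V$.
\end{remark}

For the data considered in \cite{HW} we obtain the following.

\begin{corollary}\label{cor}
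In the setting of Theorem \ref{thm:CK}, let $M=\|\nabla\mu(\rho_0)\|_{L^q}$ and
$\theta=\max\mu(\rho_0)-\min\mu(\rho_0)$. There are $c,C>0$, depending only on
$\Omega,q,\urho,\lmu,\umu$, such that $T^*=\infty$ in each of the cases
\begin{align*}
&{\rm(a)}\quad [u_0]_1\le c\,(1+M)^{-C\theta};\\
&{\rm(b)}\quad [u_0]_1\le c\quad\text{and}\quad
\|\sqrt{\rho_0}\,u_0\|_{L^2}\le c\,(1+M)^{-\frac{3q}{2(q-3)}}.
\end{align*}
\end{corollary}

\begin{remark}
The ideal statement would be global existence under $[u_0]_1\le c$ alone, with
$c$ independent of $\omega$. We neither prove nor disprove it. What separates us
from it is the energy condition in (ii), or in (b). Also, on $\R^3$ the
hypothesis $\rho_0\in L^{3/2}$ excludes a positive far-field density, so our
theorem does not contain \cite{NW1,NW2,HSWZZ}.
\end{remark}

We now describe the proof. A velocity whose gradient is of size $1/t$ has a
H\"older continuous flow, as in the losing estimates of Bahouri--Chemin
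\cite{BC}. Such a flow need not preserve Sobolev or H\"older norms, but it
changes the Dini integral only by a bounded factor. That integral in turn
controls the Lipschitz estimate for the Stokes system. We close this loop for a
linear problem with prescribed drift and then take a fixed point. The estimates
use Hoff's material derivative technique \cite{Hoff}, a splitting of the data in
the spirit of Calder\'on \cite{Cal}, and the exponential decay for
$\rho_0\in L^{3/2}$ observed in \cite{HLL}.

For uniqueness, the difference of two viscosities is too rough to be estimated.
We therefore compare the solutions particle by particle, following the
Lagrangian approach of Danchin--Mucha \cite{DM}, and use that their difference is
$O(t^{1/4})$, as in \cite{HSWZZ}. The new difficulty is that the map between the
two flows is not known to be Lipschitz. It is overcome by estimating the gradients
of this map and of its inverse together, through linear equations.

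Section 2 collects the stationary estimates. Section 3 proves Theorem
\ref{thm:main} and Corollary \ref{cor}.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the $L^p$ norm, $(\nabla u)_{ij}=\partial_ju_i$, and
$\sym$ for the symmetric part of a matrix. Elements of $D^1_0$ are extended by
zero outside $\Omega$. The letters $C,c$ denote positive constants depending only
on $\Omega,\urho,m,\lmu,\umu$. When $\Omega$ is a ball they will not depend on
its radius, because the estimates of this section are invariant under dilation.
We use freely
\begin{gather*}
\|v\|_6\le C\|\nabla v\|_2,\qquad
\|v\|_\infty+\|\nabla v\|_3\le C\|\nabla v\|_2^{1/2}\|\nabla v\|_6^{1/2},\\
\|\sqrt\rho\,v\|_2\le C\|\rho\|_{3/2}^{1/2}\|\nabla v\|_2
\end{gather*}
for $v\in D^1_0$, and $2\|d(v)\|_2^2=\|\nabla v\|_2^2$ for $v\in V$.

For bounded $\Omega$, consider the classical Stokes problem
\[
-\Delta v+\nabla\pi=f+\dv F,\quad\dv v=0,\quad v|_{\partial\Omega}=0,\quad\int\pi\,dx=0.
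\]
Its solution satisfies
\begin{align}
&\|\nabla v\|_2+\|\pi\|_2\le C\|F\|_2&&\text{if }f=0,\label{S1}\\
&\|\nabla\pi\|_p\le C_p\|f\|_p&&\text{if }F=0,\ 1<p<\infty,\label{S2}\\
&|\nabla v(x)|+|\pi(x)|\le C\int\Big(\frac{|f(y)|}{|x-y|^2}+\frac{|F(y)|}{|x-y|^3}\Big)dy
&&\text{if }x\notin\operatorname{supp}F.\label{S3}
\end{align}
For \eqref{S1} and \eqref{S2} see \cite[Chapter IV]{Galdi}. Inequality
\eqref{S3} expresses the pointwise bounds for the Green matrix and its
derivatives \cite{MP}; for the pressure kernel see also \cite{CD2}.

\begin{lemma}\label{lem:Q}
Let $Q$ be the orthogonal projection of $D^1_0$ onto $V^\perp$. Then
$\|\nabla Qw\|_2\le C\|\dv w\|_2$. For $1<p<\infty$, $Q$ extends to a bounded
operator on $L^p$ that vanishes on the closure $L^p_\sigma$ of
$C^\infty_{0,\sigma}$. Moreover
\begin{equation}\label{swap}
Q(f\cdot\nabla g)=Q(g\cdot\nabla f)\qquad\text{if }f,g\in V,\ \nabla f,\nabla g\in L^3 .
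\end{equation}
\end{lemma}

\begin{proof}
On $\R^3$, $Q=\nabla\Delta^{-1}\dv$ and the bounds are classical. Let $\Omega$ be
bounded. Bogovskii's operator \cite[Chapter III]{Galdi} gives $w'\in D^1_0$ with
$\dv w'=\dv w$ and $\|\nabla w'\|_2\le C\|\dv w\|_2$. Since $Qw=Qw'$, the first
bound follows. If $(v,\pi)$ solves the Stokes problem with a smooth force $f$
and $F=0$, then
\[
\int f\cdot Qw=\int\nabla v:\nabla Qw+\int\nabla\pi\cdot Qw=\int\nabla\pi\cdot w .
\]
With \eqref{S2}, this gives the $L^p$ statements. Finally, in either domain,
$f\cdot\nabla g-g\cdot\nabla f$ is orthogonal to gradients, by integration by
parts and the antisymmetry of $f\otimes g-g\otimes f$. Hence it belongs to
$L^2_\sigma$.
\end{proof}

Gradient bounds for Stokes systems with Dini coefficients are known; see
Choi--Dong \cite{CD1}. We need a scaling-invariant form with explicit dependence
on the coefficient, and so we give a proof.

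\begin{lemma}\label{lem:stokes}
Let $\Omega$ be bounded. Let $\nu:\R^3\to[\lmu,\umu]$ satisfy
$|\nu(x)-\nu(y)|\le\varpi(|x-y|)$, with $\varpi\le\umu$ nondecreasing. Let
$(u,P)$ be a smooth solution of $-\dv(2\nu d(u))+\nabla P=f$ with $u\in V$ and
$\int P=0$. Then, for every $\ell>0$ and
$\gamma=\exp\big(C\int_0^\ell\varpi(s)\,ds/s\big)$,
\begin{align}
\|\nabla u\|_6+\|P\|_6&\le C\gamma\big(\|f\|_2+\ell^{-1}\|\nabla u\|_2\big),\label{L6}\\
\|\nabla u\|_\infty+\|P\|_\infty&\le
C\gamma\big(\|f\|_2^{1/2}\|f\|_6^{1/2}+\ell^{-3/2}\|\nabla u\|_2\big).\label{Linf}
\end{align}
\end{lemma}

\begin{proof}
Put $h=|\nabla u|$, $g=h+|P|$ and $k=|\cdot|^{-2}*|f|$, with $u,P,f$ extended by
zero. A subscript $s$ denotes the quadratic mean,
$g_s(x)=\big(|B_s|^{-1}\int_{B_s(x)}g^2\big)^{1/2}$.

Fix $x\in\R^3$. The pair $(\nu(x)u,P)$ solves the classical Stokes problem with
$F=2(\nu-\nu(x))d(u)$. Apply \eqref{S1} to the part of $F$ inside $B_{2s}(x)$,
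and \eqref{S3} to $f$ and the rest of $F$. This gives
\begin{align*}
g_s(x)&\le Ck_s(x)+C\varpi(2s)h_{2s}(x)
+C\int_{|y-x|>2s}\frac{\varpi(|y-x|)}{|y-x|^3}h(y)\,dy\\
&\le Ck_s(x)+C\int_s^\infty\varpi(\tau)h_\tau(x)\frac{d\tau}\tau .
\end{align*}
In the last step we used $h_{2s}\le Ch_\tau$ for $2s\le\tau\le4s$, the inequality
$\varpi(a)a^{-3}\le3\int_a^\infty\varpi(\tau)\tau^{-4}d\tau$, and Fubini's
theorem.

Let $p\in\{6,\infty\}$ and $\beta=3(\frac12-\frac1p)$. By Young's inequality,
$\|k_s\|_p\le\|k\|_p$ and $\|h_\tau\|_p\le C\tau^{-\beta}\|\nabla u\|_2$. Hence,
for $s<\ell$,
\[
\|g_s\|_p\le C\|k\|_p+C\ell^{-\beta}\|\nabla u\|_2
+C\int_s^\ell\varpi(\tau)\|g_\tau\|_p\frac{d\tau}\tau .
\]
Apply Gronwall's inequality and let $s\to0$. It remains to note that
$\|k\|_6\le C\|f\|_2$, by the Hardy--Littlewood--Sobolev inequality, and that
$\|k\|_\infty\le C\inf_{R>0}(R^{1/2}\|f\|_6+R^{-1/2}\|f\|_2)$.
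\end{proof}

\begin{lemma}\label{lem:comp}
Let $Y$ be a measure-preserving homeomorphism of $\R^3$ with
$Y-\mathrm{id}\in D^1_0$. For $f\in H^1_{\rm loc}$ we have
$\nabla(f\circ Y)=(\nabla f\circ Y)\nabla Y$ in $L^1_{\rm loc}$, and
\[
\|f\circ Y-f\|_p\le C\|\nabla f\|_q\|\nabla Y-I\|_2,
\qquad \tfrac1p=\tfrac1q+\tfrac16,\quad2\le q\le\infty .
\]
\end{lemma}

\begin{proof}
The chain rule follows by smoothing $f$, since composition with $Y$ preserves
$L^2$ norms. With $\mathcal M$ the maximal operator, one has
$|f(x)-f(y)|\le C|x-y|(\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(y))$ for $x,y$
outside a null set \cite{Haj}. Take $y=Y(x)$ and use the inequalities of H\"older
and Sobolev.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Subsection 3.1 contains estimates for a linear problem, and Subsection 3.2 uses
them to construct a solution. Subsection 3.3 compares two small solutions. In
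Subsection 3.4 we show that every strong solution with the given data is small.

\subsection{A priori estimates}

In this subsection $\Omega$ is bounded. Put
\[
t_j=2^j\ell^2\ \ (j\le0),\qquad t_j=(j+1)\ell^2\ \ (j\ge0),\qquad
I_j=[t_j,t_{j+1}],\qquad r_j=|I_j|^{1/2}.
\]
Then $r_{j-1}\le r_j\le\sqrt2\,r_{j-1}$ and $r_j\le\ell$. Let $\K(\delta)$ be
the convex set of fields $b:(0,\infty)\to V$ such that
\[
\sup_{j\in\mathbb Z}|b|_{I_j}\le\delta,\qquad
\int_{\ell^2}^\infty\|\nabla b\|_\infty\,dt\le\delta .
\]
Such a field satisfies
\begin{equation}\label{b}
\sup_{I_j}\big(\|b\|_\infty+\|\nabla b\|_3\big)\le\frac{C\delta}{r_j},\qquad
\int_{I_j}\|\nabla b\|_\infty\le\delta,\qquad
\int_{I_j}\|b_t\|_6\le\frac{\delta}{r_j^{1/2}} .
\end{equation}
In particular $\int_0^t\|b\|_\infty\le C\delta\sqrt t$ for $t\le2\ell^2$.

Let $b\in\K(1)$ be smooth on $\R^3\times[0,\infty)$ and supported in $\Omega$.
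Write $\dot f=f_t+b\cdot\nabla f$, and define $\N_I$ with this derivative.
Let $X(t,s)$ be the flow of $b$ from time $s$ to time $t$. We consider
\begin{equation}\label{lin}
\dot\rho=\dot\nu=0,\qquad\rho\dot u=\dv\sigma,\qquad\sigma=2\nu d(u)-PI,
\qquad u(t)\in V,\qquad\int P=0 .
\end{equation}
The data are smooth and satisfy $0<\rho_0\le2\urho$ on $\overline\Omega$,
$\|\rho_0\|_{3/2}\le2m$ and $u_0\in C^\infty_{0,\sigma}$. The function
$\nu_0:\R^3\to[\lmu,\umu]$ has modulus $\omega$.

The coefficients $\rho=\rho_0\circ X(0,t)$ and $\nu=\nu_0\circ X(0,t)$ are smooth
and positive. Galerkin's method therefore gives a unique solution with
$u\in C([0,\infty);V)$ and $u_t\in L^2_{\rm loc}([0,\infty);L^2)$. By the usual
time-weighted estimates for $\partial_t^ku$ and elliptic regularity, it is smooth
on $\overline\Omega\times(0,\infty)$.

\begin{lemma}\label{lem:dini}
For every $t\ge0$, the modulus of continuity $\varpi_t$ of $\nu(t)$ satisfies
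\[
\varpi_t(h)\le C\omega(\ell^{5/6}h^{1/6})\quad(h\le\ell),\qquad
\int_0^\ell\varpi_t(h)\frac{dh}h\le C\D(\ell).
\]
\end{lemma}

\begin{proof}
Let $|x-y|\le h\le\ell$ and let $k\ge0$ be an integer. We have
$\int_{t_{-k}}^\infty\|\nabla b\|_\infty\le k+1$ and
$\int_0^{t_{-k}}\|b\|_\infty\le C2^{-k/2}\ell$. Use the first bound after time
$t_{-k}$ and the second before it:
\[
|X(0,t)x-X(0,t)y|\le e^{k+1}h+C2^{-k/2}\ell .
\]
Choose $k=\lfloor\frac12\log(\ell/h)\rfloor$. Since $\frac14\log2>\frac16$, the
right side is at most $C\ell^{5/6}h^{1/6}$. Concavity of $\omega$ gives the first
claim. The substitution $s=\ell^{5/6}h^{1/6}$, for which $dh/h=6\,ds/s$, gives
the second.
\end{proof}

We now fix $C_*$ so that Lemma \ref{lem:stokes} holds for every $\nu(t)$ with
$\gamma\le\Gamma=e^{C_*\D(\ell)}$. From here on we assume $b\in\K(\Gamma^{-1})$.

\begin{lemma}\label{lem:smooth}
Let $e_j^2=r_j^{-1}\int_{t_{j-1}}^{t_{j+1}}\|\nabla u\|_2^2\,dt$. Then
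$\N_{I_j}\le C\Gamma e_j$ for all $j\in\mathbb Z$.
\end{lemma}

\begin{proof}
We work on $J=[t_{j-1},t_{j+1}]$ and write $r=r_j$, $L=\nabla u$, $a=\dot u$. Then
$a$ vanishes on $\partial\Omega$, and
\[
\nabla a=\dot L+L\nabla b,\qquad\dv a=\tr(L\nabla b).
\]
Set
\[
\psi=Qa=Q(b\cdot\nabla u),\qquad\phi=a-\psi\in V,\qquad
y=\|\sqrt\rho\,\phi\|_2+r^{-1}\|L\|_2 .
\]
By \eqref{b} and Lemma \ref{lem:Q}, $\|\psi\|_2\le Cr^{-1}\|L\|_2$. So $y$ is
comparable to $\|\sqrt\rho\,a\|_2+r^{-1}\|L\|_2$. Now \eqref{L6} and
interpolation give
\begin{equation}\label{y1}
\|L\|_6+\|\sigma\|_6\le C\Gamma y,\qquad\|L\|_3\le C\Gamma r^{1/2}y .
\end{equation}
Since $\|b\|_\infty+\|\nabla b\|_3\le C(\Gamma r)^{-1}$, it follows that
\begin{equation}\label{y2}
\|\nabla\psi\|_2+\|L\nabla b\|_2+\|\sigma(\nabla b)^T\|_2\le Cr^{-1}y,\qquad
\|u_t\|_6\le C\big(\|\nabla\phi\|_2+r^{-1}y\big).
\end{equation}

Multiply the momentum equation by $a$. As $\dot\nu=0$ and $\tr\dot L=0$,
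\[
\frac d{dt}\int\nu|d(u)|^2+\int\rho|a|^2=-\int\sigma:L\nabla b
\le\|\sigma\|_6\|L\|_2\|\nabla b\|_3\le Cr^{-1}y\|L\|_2 .
\]
Consequently
\begin{equation}\label{first}
\frac d{dt}\int\nu|d(u)|^2+cy^2\le Cr^{-2}\|L\|_2^2 .
\end{equation}

Next, the material derivative of the momentum equation is
\[
\rho\dot a=\dv\big(\dot\sigma-\sigma(\nabla b)^T\big),\qquad
\dot\sigma=2\nu\sym(\nabla a-L\nabla b)-\dot PI .
\]
Multiplication by $\phi$ eliminates $\dot P$. With \eqref{y2} we obtain
\begin{equation}\label{second}
\frac12\frac d{dt}\|\sqrt\rho\,\phi\|_2^2+\lmu\|\nabla\phi\|_2^2
\le Cr^{-1}y\|\nabla\phi\|_2+Cy\|\dot\psi\|_2 .
\end{equation}
By \eqref{swap},
$\dot\psi=Q(b_t\cdot\nabla u+u_t\cdot\nabla b)+b\cdot\nabla\psi$. Thus
\eqref{y1} and \eqref{y2} give
\[
\|\dot\psi\|_2\le C\big(\Gamma r^{1/2}\|b_t\|_6\,y+r^{-1}\|\nabla\phi\|_2+r^{-2}y\big).
\]
The function $W=\|\sqrt\rho\,\phi\|_2^2+r^{-2}\int\nu|d(u)|^2$ is comparable to
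$y^2$. By \eqref{first} and \eqref{second},
\begin{equation}\label{W}
W'+c\|\nabla\phi\|_2^2\le C\big(r^{-2}+\Gamma r^{1/2}\|b_t\|_6\big)W,
\end{equation}
and by \eqref{b} the coefficient of $W$ has integral at most $C$ over $J$.

Multiplying \eqref{first} by $t-t_{j-1}$ and integrating, we find
$\int_J(t-t_{j-1})y^2\le Cre_j^2$. Hence $W(\tau)\le Cr^{-3}e_j^2$ at some
$\tau\in I_{j-1}$. Gronwall's inequality for \eqref{W}, started at $\tau$, yields
\[
\sup_{I_j}y^2+\int_{I_j}\|\nabla a\|_2^2\,dt\le Cr^{-3}e_j^2 .
\]
Finally, \eqref{Linf} gives
$\|L\|_\infty+\|P\|_\infty\le C\Gamma(y^{1/2}\|\nabla a\|_2^{1/2}+r^{-1/2}y)$.
Together with \eqref{y1} and \eqref{y2}, this bounds every term of $\N_{I_j}$.
\end{proof}

\begin{lemma}\label{lem:diss}
We have $e_j\le C[u_0]_\ell$ for $j\le0$. For some $\lambda>0$,
\[
e_j\le C\ell^{-1/2}E_0e^{-\lambda t_j}\quad(j\ge0),\qquad
\sum_{j\ge0}e_j\le C\ell^{-3/2}E_0 .
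\]
\end{lemma}

\begin{proof}
Let $v\in C^\infty_{0,\sigma}$ and $w=u-v$. Testing \eqref{lin} with $w$ gives
\begin{equation}\label{rel}
\frac12\frac d{dt}\|\sqrt\rho\,w\|_2^2+\int2\nu d(u):d(w)=-\int\rho\,(b\cdot\nabla v)\cdot w .
\end{equation}
The second term is at least $\frac12\lmu\|\nabla u\|_2^2-C\|\nabla v\|_2^2$. For
$t\le2\ell^2$, the integral of the right side over any $[0,t']\subset[0,t]$ is at
most $C\sqrt t\,\|\nabla v\|_2\sup_{[0,t]}\|\sqrt\rho\,w\|_2$. Therefore
\[
\int_0^t\|\nabla u\|_2^2\le C\big(\|\sqrt{\rho_0}\,(u_0-v)\|_2^2+t\|\nabla v\|_2^2\big).
\]
For $j\le0$ take $t=t_{j+1}=2r_j^2$ and minimize over $v$. This is the first
claim.

With $v=0$, \eqref{rel} gives
$\frac d{dt}\|\sqrt\rho\,u\|_2^2+2\lmu\|\nabla u\|_2^2\le0$. Choose
$\lambda\in(0,1]$, depending on $m$ and $\lmu$, such that
$2\lambda\|\sqrt\rho\,u\|_2^2\le\lmu\|\nabla u\|_2^2$. Then
$\int_0^\infty e^{2\lambda t}\|\nabla u\|_2^2\,dt\le CE_0^2$, and so
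\[
\sum_{j\ge0}e^{2\lambda t_j}e_j^2\le C\ell^{-1}E_0^2 .
\]
Since $\sum_{j\ge0}e^{-2\lambda t_j}\le C\ell^{-2}$, the Cauchy--Schwarz
inequality completes the proof.
\end{proof}

\subsection{Construction of a solution}

\begin{proposition}\label{prop:ex}
There is $c_1>0$ such that the existence statements and estimates in Theorem
\ref{thm:main}\,{\rm(i), (ii)} hold with $c_1$ in place of $c_*$.
\end{proposition}

\begin{proof}
Let $\epsilon=[u_0]_\ell$. If $\epsilon=0$, then $\sqrt{\rho_0}\,u_0=0$ and $u=0$
is a solution. So assume $\epsilon>0$, which implies $E_0>0$.

\emph{Step 1: smoothing the data.} Put $s_k=2^{-k}\ell$ for $k\ge0$, and choose
$v_k\in C^\infty_{0,\sigma}$ with
\[
\|\sqrt{\rho_0}\,(u_0-v_k)\|_2+s_k\|\nabla v_k\|_2\le2\epsilon s_k^{1/2}.
\]
If $\Omega$ is bounded, let $\Omega_n=\Omega$. Otherwise let $\Omega_n$ be balls
that exhaust $\R^3$, with $\Omega_n$ containing the supports of $v_0,\dots,v_n$.
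Take $\rho_0^n\in C^\infty(\overline{\Omega_n})$ with $0<\rho_0^n\le2\urho$ and
$\|\rho_0^n-\rho_0\|_{L^{3/2}(\Omega_n)}\le s_n^2$. For $k\le n$,
\[
\|\sqrt{\rho_0^n}\,(v_n-v_k)\|_2\le\|\sqrt{\rho_0}\,(v_n-v_k)\|_2
+Cs_n\|\nabla(v_n-v_k)\|_2\le C\epsilon s_k^{1/2}.
\]
In \eqref{norm}, use $v_k$ when $s_{k+1}<s\le s_k$ with $k<n$, and use $v_n$ when
$s\le s_n$. This gives $[v_n]_\ell\le C\epsilon$ with respect to $\rho_0^n$ and
$\Omega_n$. Also $\sqrt{\rho_0^n}\,v_n\to\sqrt{\rho_0}\,u_0$ in $L^2$. For large
$n$ we thus have $\|\sqrt{\rho_0^n}\,v_n\|_2\le2E_0$ and
$\|\rho_0^n\|_{3/2}\le2m$.

Since $\omega$ is concave, $\mu(\rho_0)$ has an extension
$\nu_0:\R^3\to[\lmu,\umu]$ with modulus $\omega$. Let $\nu_0^n$ be mollifications
of $\nu_0$ that converge to it uniformly.

\emph{Step 2: smoothing the drift.} Fix $n$. By the Arzel\`a--Ascoli theorem and
weak lower semicontinuity, $\K(\delta)$ is compact for locally uniform
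convergence on $\overline{\Omega_n}\times(0,\infty)$. Let $\Phi$ be the
time-$\eta$ flow of a fixed field in $C_0^\infty(\R^3)$ that points strictly
inward along $\partial\Omega_n$. For $b\in\K(\delta)$, the Piola transform
\[
\big[(\det\nabla\Phi)^{-1}\nabla\Phi\,b\big]\circ\Phi^{-1}
\]
is solenoidal and is supported at a distance of order $\eta$ from
$\partial\Omega_n$. Multiply it by $\chi(t/\eta)$, where $\chi$ is smooth, zero on
$(-\infty,1]$ and one on $[2,\infty)$. Then mollify in $(x,t)$ at scale $\eta^2$,
and call the result $R_\eta b$.

For small $\eta$, depending on $n$ and $\ell$, the field $R_\eta b$ is smooth and
supported in $\Omega_n$, and $R_\eta\K(\delta)\subset\K(C_0\delta)$ with an
absolute constant $C_0\ge1$. Indeed, $\Phi\to\mathrm{id}$ in $C^2$, so the Piola
transform at most doubles each norm. The derivative of the cutoff occurs only
where $r_j^2\approx\eta$, and there
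$r_j^{3/2}\eta^{-1}\|b\|_{L^2(I_j;L^6)}\le C\delta$. By compactness,
$R_\eta b-b\to0$ locally uniformly as $\eta\to0$, uniformly in $b\in\K(\delta)$.

\emph{Step 3: a fixed point.} Let $\delta=(C_0\Gamma)^{-1}$. Choose $\eta_n$ so
small that Step 2 applies and $|R_{\eta_n}b-b|\le1/n$ for $1/n\le t\le n$ and all
$b\in\K(\delta)$. Given $b\in\K(\delta)$, solve \eqref{lin} in $\Omega_n$ with
drift $R_{\eta_n}b$ and data $(\rho_0^n,\nu_0^n,v_n)$. Set $\mathcal Tb=u$ in
case (ii), and $\mathcal Tb=(1-\chi(t/\ell^2))u$ in case (i).

Recall that $\int_{I_j}\|\nabla u\|_\infty\le|u|_{I_j}$. Lemmas \ref{lem:smooth}
and \ref{lem:diss} therefore show that
$\mathcal Tb\in\K(Cc_1\Gamma^{-1})\subset\K(\delta)$, if $c_1$ is small. The map
$\mathcal T$ is continuous. Indeed, convergence of $b$ implies convergence of the
coefficients of \eqref{lin} in $C^1$ on bounded time intervals. The solutions
then converge in $L^2$ by the energy estimate, and locally uniformly by
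compactness. The Schauder--Tychonoff theorem provides a fixed point. Denote the
corresponding solution by $(\rho^n,\nu^n,u^n,P^n)$, its drift by $b^n$, and the
flow by $X^n$.

\emph{Step 4: the limit.} Let $T=\ell^2$ in case (i), and let $T$ be arbitrary in
case (ii). The bounds of Subsection 3.1 are uniform in $n$. Along a subsequence,
$u^n$ and $b^n$ thus converge locally uniformly on $\R^3\times(0,T]$ to the same
field $u$. By \eqref{b}, the maps $X^n(0,t)$ converge locally uniformly to the
backward flow $X(0,t)$ of $u$. This map preserves measure and is within
$C\sqrt t$ of the identity for small $t$. Hence
\[
\rho^n\to\rho:=\rho_0\circ X(0,t)\ \text{ in }L^{3/2},\qquad
\nu^n\to\nu_0\circ X(0,t)=\mu(\rho)\ \text{ locally uniformly},
\]
and $\rho\in C([0,T];L^{3/2})$.

The quantities $\nabla u^n$, $P^n$ and $a^n=u^n_t+b^n\cdot\nabla u^n$ converge
weakly, or weakly-$*$, in the spaces appearing in $\N_I$, and the limit of $a^n$
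is $\dot u$. We may therefore pass to the limit in \eqref{lin}, obtaining
\eqref{ns}. Lemmas \ref{lem:smooth} and \ref{lem:diss} give \eqref{short},
\eqref{long} and $u\in L^2(0,T;V)$. Lemma \ref{lem:dini} gives the common Dini
modulus $C\omega(\ell^{5/6}h^{1/6})+\umu h/\ell$. Finally, integration along
trajectories yields, for $t\le\ell^2$,
\[
\big\|\sqrt{\rho^n}\,u^n(t)-(\sqrt{\rho_0^n}\,v_n)\circ X^n(0,t)\big\|_2
\le\int_0^t\|\sqrt{\rho^n}\,a^n\|_2\le Ct^{1/4}.
\]
This passes to the limit and shows that $\sqrt\rho\,u\to\sqrt{\rho_0}\,u_0$ in
$L^2$ as $t\to0$.
\end{proof}

\subsection{Comparison of two solutions}

\begin{proposition}\label{prop:un}
There is $\delta_1>0$ with the following property. If two strong solutions have
the same data and both satisfy $\N_{[t/2,t]}\le\delta_1$ for all sufficiently
small $t$, then they coincide on their common interval of existence.
\end{proposition}

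\begin{proof}
At any time $\tau>0$, a strong solution satisfies
$\N_{[\tau+t/2,\tau+t]}\to0$ as $t\to0$. By continuation, it is therefore enough
to prove coincidence on an interval $[0,T]$ on which
$\N_{[t/2,t]}\le\delta:=\delta_1$ for both solutions $(\rho_i,u_i,P_i)$.

Let $a_i=\partial_tu_i+u_i\cdot\nabla u_i$, $\nu_i=\mu(\rho_i)$ and
$\sigma_i=2\nu_id(u_i)-P_iI$. Normalize the pressures so that their $L^\infty$
norms are minimal, and put
$\kappa(t)=\sum_i(\|\nabla u_i\|_\infty+\|P_i\|_\infty)$. The hypothesis, summed
over dyadic intervals where necessary, gives
\begin{equation}\label{u1}
t^{\frac14}\|\nabla u_i\|_2+t^{\frac12}\big(\|u_i\|_\infty+\|\nabla u_i\|_3\big)
+t^{\frac34}\|\sqrt{\rho_i}\,a_i\|_2+\int_{t/2}^t\kappa\le C\delta,
\end{equation}
\begin{equation}\label{u2}
\int_0^ts^{\frac34}\kappa\le C\delta t^{\frac34},\qquad
\int_0^ts^{\frac32}\kappa^2\le C\delta^2t^{\frac12},\qquad
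\int_0^ts^{\frac74}\|\nabla a_2\|_2^2\le C\delta^2t^{\frac14}.
\end{equation}

\emph{Step 1: the map between the flows.} Let $X_i(t,s)$ be the flow of $u_i$.
For $0<s\le t$ it is bi-Lipschitz with constant at most $(2t/s)^{C\delta}$. Thus,
for $s/2\le s'\le s$,
\[
|X_i(t,s')-X_i(t,s)|\le C(2t/s)^{C\delta}s^{1/2},\qquad
|X_i(s',t)-X_i(s,t)|\le Cs^{1/2}.
\]
For small $\delta$, these maps converge uniformly as $s\to0$ to mutually inverse
measure-preserving homeomorphisms $X_i(t,0)$ and $X_i(0,t)$. Since
$\rho_i(t)=\rho_i(s)\circ X_i(s,t)$, we get $\rho_i(t)=\rho_0\circ X_i(0,t)$.
Define
\[
Y_s(t)=X_2(t,s)\circ X_1(s,t),\qquad Y=Y_0 .
\]
Then $\rho_2\circ Y=\rho_1$ and $\nu_2\circ Y=\nu_1$. From now on a dot denotes
$\partial_t+u_1\cdot\nabla$.

First let $s>0$, and write $G=\nabla Y_s$, $L_1=\nabla u_1$ and
$L_2=(\nabla u_2)\circ Y_s$. Along almost every trajectory of $u_1$,
\begin{equation}\label{G}
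\dot G=L_2G-GL_1,\qquad(G^{-1})^{\textstyle\cdot}=L_1G^{-1}-G^{-1}L_2 .
\end{equation}
Hence $\zeta_s=\|G-I\|_2+\|G^{-1}-I\|_2$ satisfies
\begin{equation}\label{zeta}
\zeta_s(t)\le\int_s^t\big(2\|L_2-L_1\|_2+C\kappa\zeta_s\big)\,d\tau .
\end{equation}
The quantity $\sup_{[s,T]}t^{-3/4}\zeta_s$ is finite. By \eqref{u1}, \eqref{u2}
and absorption, it is at most $C\delta$.

Now $\|G^{-1}-I\|_2=\|\nabla Y_s^{-1}-I\|_2$, and $Y_s^{\pm1}\to Y^{\pm1}$
uniformly. So $Y^{\pm1}-\mathrm{id}\in D^1_0$. By Lemma \ref{lem:comp},
$(\nabla Y^{-1})\circ Y=(\nabla Y)^{-1}$, and lower semicontinuity gives
\[
\zeta(t):=\zeta_0(t)\le C\delta t^{3/4}.
\]
The identity $Y(t)=X_2(t,\tau)\circ Y(\tau)\circ X_1(\tau,t)$ and the chain rule
show that \eqref{G} also holds for $s=0$ at positive times. As $\zeta(\tau)\to0$
when $\tau\to0$, so does \eqref{zeta}. Below, $G$ and $L_2$ refer to $s=0$.

\emph{Step 2: the difference of the velocities.} Set
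\[
w=u_2\circ Y-u_1,\qquad h=u_2\circ Y-u_2,\qquad\psi=Qw=Qh,\qquad\phi=w-\psi\in V .
\]
We have $\dot w=a_2\circ Y-a_1$, $\nabla w=L_2G-L_1$ and
$\dv w=\tr(L_2(G-I))$. Lemmas \ref{lem:Q} and \ref{lem:comp} give
\begin{equation}\label{diff}
\|\nabla\psi\|_2+\|L_2-L_1-\nabla\phi\|_2+\|h\|_6\le C\kappa\zeta,\qquad
\|\psi\|_2\le C\delta t^{-1/2}\zeta .
\end{equation}
Integration along trajectories, using the common initial value, gives
\[
\|\sqrt{\rho_1}\,w(t)\|_2\le\int_0^t\big(\|\sqrt{\rho_1}\,a_1\|_2+\|\sqrt{\rho_2}\,a_2\|_2\big)
\le C\delta t^{1/4}.
\]
These estimates and \eqref{u1}--\eqref{u2} show that
\[
N^2:=\sup_{0<t\le T}t^{-1/2}\Big(\|\sqrt{\rho_1}\,\phi(t)\|_2^2+\int_0^t\|\nabla\phi\|_2^2\Big)<\infty .
\]
Insert \eqref{diff} into \eqref{zeta}, and use
$\int_0^t\|\nabla\phi\|_2\le Nt^{3/4}$ and \eqref{u2}. Absorbing as before,
we get
\begin{equation}\label{zN}
\zeta(t)\le CNt^{3/4}.
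\end{equation}

\emph{Step 3: the energy estimate.} Let $\varphi\in C^\infty_{0,\sigma}$. Test the
first momentum equation with $\varphi$ and the second with $\varphi\circ Y^{-1}$.
Changing variables and subtracting,
\begin{equation}\label{weak}
\int\rho_1\dot w\cdot\varphi+\int2\nu_1\sym(L_2-L_1):\nabla\varphi
=-\int(\sigma_2\circ Y):\big(\nabla\varphi\,(G^{-1}-I)\big).
\end{equation}
The right side is bounded by $C\kappa\zeta\|\nabla\varphi\|_2$, and the identity
extends to all $\varphi\in V$.

It remains to control $\dot\psi$. Let $z=u_2-u_1=w-h$. Since
$Qa_i=Q(u_i\cdot\nabla u_i)$, \eqref{swap} gives
$Q(a_2-a_1)=Q(z\cdot\nabla(u_1+u_2))$. From
$\psi_t=Q(\dot w-u_1\cdot\nabla w)$ we deduce
\[
\dot\psi=Q(a_2\circ Y-a_2)+k,\qquad
k=Q\big(z\cdot\nabla(u_1+u_2)-u_1\cdot\nabla w\big)+u_1\cdot\nabla\psi .
\]
By Lemmas \ref{lem:Q} and \ref{lem:comp}, \eqref{u1} and \eqref{diff},
\[
\|Q(a_2\circ Y-a_2)\|_{3/2}\le C\zeta\|\nabla a_2\|_2,\qquad
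\|k\|_2\le C\delta t^{-1/2}\big(\|\nabla\phi\|_2+\kappa\zeta\big).
\]
Moreover $\dot\phi\in L^2_{\rm loc}((0,T];L^2+L^6)$. Hence
$\|\sqrt{\rho_1}\,\phi\|_2^2$ is locally absolutely continuous, with derivative
$2\int\rho_1\dot\phi\cdot\phi$. Take $\varphi=\phi$ in \eqref{weak}, and use
\eqref{diff} and
$\|\rho_1\phi\|_3\le C\|\sqrt{\rho_1}\,\phi\|_2^{1/2}\|\nabla\phi\|_2^{1/2}$. This
gives
\begin{align*}
\frac12\frac d{dt}\|\sqrt{\rho_1}\,\phi\|_2^2+\lmu\|\nabla\phi\|_2^2
&\le C\kappa\zeta\|\nabla\phi\|_2
+C\zeta\|\nabla a_2\|_2\|\sqrt{\rho_1}\,\phi\|_2^{1/2}\|\nabla\phi\|_2^{1/2}\\
&\quad+C\delta t^{-1/2}\big(\|\nabla\phi\|_2+\kappa\zeta\big)\|\sqrt{\rho_1}\,\phi\|_2 .
\end{align*}
By \eqref{zN} and the definition of $N$, the integrals over $(0,t)$ of the three
terms on the right are at most $C$ times, respectively,
\begin{gather*}
N\Big(\int_0^ts^{\frac32}\kappa^2\Big)^{\frac12}Nt^{\frac14},\qquad
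N^{\frac32}\Big(\int_0^ts^{\frac74}\|\nabla a_2\|_2^2\Big)^{\frac12}\big(Nt^{\frac34}\big)^{\frac12},\\
\delta Nt^{\frac14}\Big(\int_0^t\big(\|\nabla\phi\|_2^2+\kappa^2\zeta^2\big)\Big)^{\frac12}.
\end{gather*}
By \eqref{u2}, each is at most $C\delta N^2t^{1/2}$. Thus $N^2\le C\delta N^2$,
and $N=0$ if $\delta$ is small. Then \eqref{zN} gives $Y=\mathrm{id}$, so that
$\rho_1=\rho_2$ and $u_1=u_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $c_*\le c_1$, existence and the estimates are given by Proposition
\ref{prop:ex}. Since $E_0\le C[u_0]_1$, condition \eqref{single} implies the
hypotheses of (ii) with $\ell=1$, after decreasing $c_*$.

For uniqueness, let $(\rho,u,P)$ be any strong solution with the given data. By
Proposition \ref{prop:un}, it suffices to show that $\N_{[t/2,t]}\le Cc_*$ for all
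small $t$. Fix such a $t\le\ell^2$, and choose $v\in C^\infty_{0,\sigma}$ with
\[
\|\sqrt{\rho_0}\,(u_0-v)\|_2+\sqrt t\,\|\nabla v\|_2\le2c_*t^{1/4}.
\]
At positive times, $w=u-v$ satisfies \eqref{rel} with $b=u$ and $\nu=\mu(\rho)$.
The right side of \eqref{rel} is at most
\[
C\|\nabla u\|_2\|\nabla v\|_2\|\sqrt\rho\,w\|_2^{1/2}\|\nabla w\|_2^{1/2}.
\]
Young's inequality then gives
\[
\big(\|\sqrt\rho\,w\|_2^2\big)'+c\|\nabla u\|_2^2
\le C\|\nabla v\|_2^2+C\|\nabla v\|_2^4\|\sqrt\rho\,w\|_2^2 .
\]
We may assume $c_*\le1/2$, so that $t\|\nabla v\|_2^4\le1$. Gronwall's inequality
yields $\int_0^t\|\nabla u\|_2^2\le Cc_*^2t^{1/2}$. Hence there is
$s\in[t/8,t/4]$ with $\|\nabla u(s)\|_2\le Cc_*t^{-1/4}$.

Take $(\rho(s),u(s))$ as new data and $\sqrt t$ as the new length. We have
$\|\rho(s)\|_{3/2}=\|\rho_0\|_{3/2}$ and
\[
[u(s)]_{\sqrt t}\le t^{1/4}\|\nabla u(s)\|_2\le Cc_* .
\]
Because the viscosities $\mu(\rho(\cdot))$ have a common Dini modulus, the new
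factor $\Gamma$ is at most $2$ when $t$ is small. For small $c_*$, Proposition
\ref{prop:ex} gives a strong solution on $[s,s+t]$ with these data, such that
\[
\N_{[s+\tau/2,s+\tau]}\le Cc_*\qquad(0<\tau\le t).
\]
For the original solution these quantities tend to zero with $\tau$, since $s>0$.
If $Cc_*\le\delta_1$, the two solutions coincide by Proposition \ref{prop:un}. As
$[t/2,t]\subset[s+t/4,s+t]$, we conclude that $\N_{[t/2,t]}\le Cc_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here the constants may also depend on $q$. Let $\alpha=1-3/q$. By Morrey's
inequality, \eqref{data} holds with $\omega(s)=\min\{\theta,CMs^\alpha\}$ and
$m=\urho|\Omega|^{2/3}$. For $\ell_0=(1+M)^{-1/\alpha}$,
\[
\D(\ell_0)\le C,\qquad\D(1)\le C+\alpha^{-1}\theta\log(1+M).
\]
So (a) implies \eqref{single}, and (b) implies the hypotheses of Theorem
\ref{thm:main}\,(ii) with $\ell=\ell_0$.

The solution of Theorem \ref{thm:CK} is a strong solution in our sense on every
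$[0,T]\subset[0,T^*)$. It therefore agrees with the global one. Suppose
$T^*<\infty$. Then $\|\nabla u\|_2$ is bounded on $[0,T^*)$ and
$\int_0^{T^*}\|\nabla u\|_\infty\,dt<\infty$, by Theorem \ref{thm:CK} near $t=0$
and by Theorem \ref{thm:main} afterwards. The transport equation then bounds
$\|\nabla\rho\|_q$ on $[0,T^*)$, contrary to the last assertion of Theorem
\ref{thm:CK}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} H. Abidi, P. Zhang, Global well-posedness of 3-D density-dependent
Navier--Stokes system with variable viscosity, \emph{Sci. China Math.} 58 (2015),
1129--1150.

\bibitem{BC} H. Bahouri, J.-Y. Chemin, \'Equations de transport relatives \`a des
champs de vecteurs non-lipschitziens et m\'ecanique des fluides,
\emph{Arch. Ration. Mech. Anal.} 127 (1994), 159--181.

\bibitem{Cal} C. P. Calder\'on, Existence of weak solutions for the Navier--Stokes
equations with initial data in $L^p$, \emph{Trans. Amer. Math. Soc.} 318 (1990),
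179--200.

\bibitem{CK} Y. Cho, H. Kim, Unique solvability for the density-dependent
Navier--Stokes equations, \emph{Nonlinear Anal.} 59 (2004), 465--489.

\bibitem{CD1} J. Choi, H. Dong, Gradient estimates for Stokes systems in domains,
\emph{Dyn. Partial Differ. Equ.} 16 (2019), 1--24.

\bibitem{CD2} J. Choi, H. Dong, Green functions for pressure of Stokes systems,
arXiv:1903.03832.

\bibitem{CHW} W. Craig, X. Huang, Y. Wang, Global wellposedness for the 3D
inhomogeneous incompressible Navier--Stokes equations, \emph{J. Math. Fluid
Mech.} 15 (2013), 747--758.

\bibitem{DM} R. Danchin, P. B. Mucha, The incompressible Navier--Stokes equations
in vacuum, \emph{Comm. Pure Appl. Math.} 72 (2019), 1351--1385.

\bibitem{Des} B. Desjardins, Regularity results for two-dimensional flows of
multiphase viscous fluids, \emph{Arch. Ration. Mech. Anal.} 137 (1997), 135--158.

\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of
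the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{Haj} P. Haj\l asz, Sobolev spaces on an arbitrary metric space,
\emph{Potential Anal.} 5 (1996), 403--415.

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei, Z. Zhang, Global well-posedness of
inhomogeneous Navier--Stokes equations with bounded density, arXiv:2406.19907.

\bibitem{HSWZZ} T. Hao, F. Shao, D. Wei, P. Zhang, Z. Zhang, Global well-posedness
and self-similar solution of the inhomogeneous Navier--Stokes system,
arXiv:2412.00390.

\bibitem{HLL} C. He, J. Li, B. L\"u, On the Cauchy problem of 3D nonhomogeneous
Navier--Stokes equations with density-dependent viscosity and vacuum,
arXiv:1709.05608.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for
multidimensional compressible flow with discontinuous initial data,
\emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{HW} X. Huang, Y. Wang, Global solvability of 3D inhomogeneous
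Navier--Stokes equations with density-dependent viscosity, arXiv:1501.00227.

\bibitem{LZ} X. Liao, R. Zimmermann, Global-in-time well-posedness for the
two-dimensional incompressible Navier--Stokes equations with freely transported
viscosity coefficient, arXiv:2409.06517.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics,
Vol.~1}, Oxford University Press, 1996.

\bibitem{MP} V. G. Maz'ya, B. A. Plamenevskii, The first boundary value problem
for classical equations of mathematical physics in domains with piecewise smooth
boundaries I, II, \emph{Z. Anal. Anwendungen} 2 (1983), 335--359, 523--551.

\bibitem{NW1} D. Niu, L. Wang, On the global well-posedness of 3D inhomogeneous
incompressible Navier--Stokes system with density-dependent viscosity,
arXiv:2401.09850.

\bibitem{NW2} D. Niu, L. Wang, Global well-posedness of 3D inhomogenous
incompressible Navier--Stokes equations with density-dependent viscosity,
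arXiv:2401.13265.

\bibitem{Zhang} J. Zhang, Global well-posedness for the incompressible
Navier--Stokes equations with density-dependent viscosity coefficient,
\emph{J. Differential Equations} 259 (2015), 1722--1742.

\end{thebibliography}
\end{document}
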